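# Extensor-Thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximately count the $k$-vertex paths of a directed graph whose vertices are independent in a given linear matroid. For relative error $\varepsilon$, the running time is $\varepsilon^{-2}\log(2/\varepsilon)\,2^{k+o(k)}\operatorname{poly}(n)$, over any finite field or the rationals. The best previous dependence on $k$ was $k^{O(k)}$, and our base $2$ is that of the fastest known detection algorithm. In fact, we reduce approximate counting to detection with subexponential overhead, so the two problems have the same base, whatever it is. The algorithm codes partial solutions as extensors and uses their linear dependencies to decide which of them can be subsampled. The method extends to matroid parity and to monotone circuits. It also approximately counts connected subgraphs, and estimates Steiner network reliability, in time single-exponential in the treewidth.

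## 1 Introduction

A sum of extensors tells us whether a solution exists; a short list of them tells us how many there are.

Brand, Dell, and Husfeldt [BDH18] put a vector on every vertex of a graph and multiply along walks in the exterior algebra, so that walks with dependent vectors disappear. With vectors in general position, this detects paths. With random vectors and squared determinants, it counts paths approximately. We ask what can be counted when the vectors are not ours to choose.

**Independent paths.** Let every vertex of a directed graph be labeled by a column of a given matrix, that is, by an element of a linear matroid. A walk on $k$ vertices is *independent* if its columns are linearly independent, in which case it is a path. This problem models dynamic programming under a matroid constraint. It contains Marx's matroid parity problem [Mar09], and hence the intersection of any number of linear matroids over a common field. Detection is well understood. Representative families solve it in single-exponential time [FLPS16], and the determinantal sieving of Eiben, Koana, and Wahlström [EKW25] takes randomized time $2^k\operatorname{poly}(n)$.

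**Counting approximately.** For ordinary paths, which correspond to the uniform matroid, counting has caught up with detection. The base $4$ of [BDH18] was lowered to $2.619$ by Lokshtanov, Saurabh, and Zehavi [LSZ21], and recently to $2$ by Koana [Koa26] and by Panolan *et al.* [PSZX26].

These methods do not handle a prescribed matrix. The algebraic ones estimate a sum of squared determinants, which is proportional to the count only if all solutions contribute equally in expectation. The determinants of a given matrix may have very different magnitudes, and over a finite field they have no magnitude at all. The method of [LSZ21] is a counting analogue of Bollobás's lemma for sets, rather than of Lovász's extension to subspaces [Lov77]. Common bases of two matroids can now be counted approximately in polynomial time [CL26, Ope26a], but for three matroids even detection is NP-hard.

For general linear matroids, the best bound we know comes from the reduction of Dell, Lapinskas, and Meeks [DLM22]. It makes $\varepsilon^{-2}(k\log n)^{O(k)}$ calls to a detection algorithm and so takes time $\varepsilon^{-2}k^{O(k)}\operatorname{poly}(n)$. This leaves open whether approximate counting under a linear matroid constraint is possible in single-exponential time, let alone at the cost of detection.

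**Connectivity.** A similar gap appears on graphs of treewidth $k$. Connectivity problems can be decided in time $2^{O(k)}\operatorname{poly}(n)$ [CNP+22], and determinants count Steiner trees and Hamiltonian cycles within that bound [BCKN15]. For connected induced subgraphs or Steiner reliability, the known algorithms keep a table indexed by partitions of a bag and pay $k^{O(k)}$; see, *e.g.*, [GM17]. The special case of all-terminal reliability has a polynomial-time approximation scheme on all graphs [GJ19].

**Our results.** We close both gaps. Throughout, $n$ is the bit length of the input, and matrices are over a finite field or over $\mathbf Q$. To *approximate* $Z$ means, given $\varepsilon\in(0,1)$, to output a number between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$ with probability at least $99\%$.

**Theorem 1 (Counting independent paths).** *The number of independent $k$-vertex paths in a directed graph can be approximated in time*
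$$\varepsilon^{-2}\log(2/\varepsilon)\cdot 2^{k}\cdot 2^{O(\sqrt k\log k)}\operatorname{poly}(n).$$
*The factor $2^k$ can be replaced by $c^k$ for any constant $c\ge1$ such that independent paths can be detected in bounded-error randomized time $c^k\operatorname{poly}(n)$.*

The theorem also holds with positive integer edge weights, where a path counts with the product of its weights. It applies to $q$-matroid parity, in which we count the ways to select $\ell$ disjoint sets, from a given family of $q$-sets, whose union is independent. It likewise applies to the common bases of $q$ linear matroids of rank $\ell$ over one field. In both cases the dependence on the parameters is $2^{q\ell+o(q\ell)}$. For parity, this matches the base for detection in [EKW25]. For intersection in characteristic two, [EKW25] detects in time $2^{(q-2)\ell}\operatorname{poly}(n)$, which we do not match.

**Theorem 2 (Counting independent monomials).** *Fix $\eta>0$. Let $C$ be a homogeneous monotone circuit of degree $k$ whose variables are the columns of a given matrix. The sum of the coefficients of the multilinear monomials of $C$ with independent support can be approximated in time $\varepsilon^{-2}\log(2/\varepsilon)\,(2+\eta)^k\,n^{O_\eta(1)}$.*

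**Theorem 3 (Counting connected subgraphs).** *Given a graph with a tree decomposition of width $k$, each of the following can be approximated in time $\varepsilon^{-2}\log(2/\varepsilon)\,2^{O(k)}\operatorname{poly}(n)$:*

1. *the number of connected induced subgraphs on a given number of vertices;*
2. *the number of connected vertex covers of a given size;*
3. *the probability that a given set of terminals stays connected when edges fail independently with given rational probabilities.*

To our knowledge, these are the first single-exponential bounds for the problems in all three theorems.

**Related hardness results.** Counting $k$-paths exactly is #W[1]-hard [FG04], so approximation is needed in Theorems 1 and 2. Every approximation decides whether the count is zero. By Theorem 1, the infimum of the achievable bases is therefore the same for counting and for detection. A reduction that sees the solutions only through a colorful independence oracle needs $\log^{k-O(1)}n$ queries for fixed $k$ [DLM24]; ours uses the matrix as well.

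Exact computation of reliability has a superexponential lower bound in the treewidth under the exponential-time hypothesis [MN23]. A refutation of that hypothesis has been announced [Ope26b], and none of our claims depends on it.

### 1.1 Organization

The body of the paper treats paths. Section 2 recalls the exterior algebra and the detection algorithm. Section 3 proves Theorem 1 in two stages. First we compress each stretch of $\sqrt k$ steps into a short weighted list of alternatives. A solution then consists of only about $\sqrt k$ choices, and we count these using detection, with a polylogarithmic overhead per choice. Section 4 traces the ingredients to earlier work. Theorems 2 and 3 are proved in the appendices.

### 1.2 Words, Programs, and Estimators

We assume $2\le k\le n$, write $\log$ for the binary logarithm, and write $[\cdot]$ for the truth value of a statement. Algorithms may draw uniform integers from a given range.

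A *word* is a sequence of column indices, called *letters*. It is *independent* if the corresponding sequence of columns is linearly independent.

A *program* $P$ of *depth* $t$ is a directed multigraph with vertex layers $U_0=\{s\},U_1,\dots,U_t=\{s'\}$. Every arc $a$ leads from some $U_{i-1}$ to $U_i$ and carries a positive integer weight $w(a)$ and a word of length $k_i\geq1$, where $k_1+\dots+k_t=k$. Along a walk, weights are multiplied and words are concatenated. A *run* is a walk from $s$ to $s'$. The *value* $Z(P)$ is the total weight of the runs with independent words. The program is *elementary* if $t=k$.

A labeled graph gives an elementary program. Take $k$ copies of the vertex set, join $s$ to the first copy, and join consecutive copies according to the edges. Give each arc the letter of its head, and merge the last copy into $s'$. The runs correspond to the $k$-vertex walks.

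Conversely, subdividing arcs makes any program elementary, and the runs of an elementary program are the $k$-vertex walks of its line digraph. So a detection algorithm for graphs also decides whether $Z(P)>0$.

For matroid parity, let the layers be copies of the index set of the family, plus the source $s$. Join $s$ to every index in the first layer, and join each index to the larger indices in the next layer. Each arc spells the set at its head, and the last of the $\ell$ layers is merged into $s'$. Common bases reduce to parity by taking the direct sum of the matrices.

A nonnegative random variable $X$ is a *$\gamma$-estimator* of $Z$ if
$$\mathbf EX=Z\qquad\text{and}\qquad\mathbf EX^2\le\gamma Z^2 .$$
We use three standard facts.

- **(E1)** If $X$ is a $\gamma$-estimator of $Z$ and, conditioned on the choices that determine $X$, the variable $X'$ is a $\gamma'$-estimator of $X$, then $X'$ is a $\gamma\gamma'$-estimator of $Z$.
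- **(E2)** A nonnegative linear combination of independent $\gamma$-estimators is a $\gamma$-estimator of its mean.
- **(E3)** By Chebyshev's inequality, the average of $\lceil2000/\varepsilon^2\rceil$ independent $9$-estimators of $Z$ has relative error above $\varepsilon$ with probability at most $0.004$.

## 2 The Exterior Algebra

### 2.1 Definition and Properties

The exterior algebra $\Lambda(F^k)$ is the associative algebra generated by $F^k$ subject to $x\wedge x=0$ for all vectors $x$. Its elements are *extensors*. It has a basis $\mathbf e_I$ indexed by the subsets $I\subseteq\{1,\dots,k\}$, and those with $|I|=p$ span the degree-$p$ part $\Lambda^p(F^k)$. We need two properties.

- **(W1)** The coordinates of a product $x_1\wedge\dots\wedge x_p$ of vectors are the $p\times p$ minors of the matrix $(x_1,\dots,x_p)$. Hence the product is nonzero exactly if the vectors are independent.
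- **(W2)** For fixed extensors $y$ and $z$, the map $x\mapsto y\wedge x\wedge z$ is linear.

### 2.2 Representation and Computation

We first reduce the matrix to $k$ rows, following [Mar09]. Multiply it from the left by a random matrix with $k$ rows, whose entries come from a set of at least $1000\,kn^k$ field elements. If the field is too small, pass to an extension of polynomial degree.

Dependent columns stay dependent. For each of the at most $n^k$ independent $k$-sets, the new determinant is a nonzero polynomial of degree $k$ in the random entries. By the Schwartz–Zippel lemma, all these sets stay independent with probability at least $0.999$. We condition on this event.

Let $\xi(i)\in F^k$ be the new $i$th column. Following [BDH18], the *code* of a word $x=i_1\cdots i_p$ is
$$\xi(x)=\xi(i_1)\wedge\dots\wedge\xi(i_p)\in\Lambda^p(F^k).$$
The code of a walk is the code of its word. By (W1), a word of length $k$ is independent exactly if its code is nonzero. All field elements that we compute have polynomial bit length, except during Gaussian elimination, where the length is also polynomial in the dimension.

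**Lemma 4 ([BDH18, EKW25]).** *Independent paths can be detected in bounded-error randomized time $2^k\operatorname{poly}(n)$.*

*Proof.* Take the elementary program and multiply the vector of each arc $a$ by a scalar $r_a$, drawn from a set of $10k$ field elements. Sum the codes of all runs, one layer at a time. Each arc costs one product of an extensor with a vector, which takes $O(k2^k)$ operations. The top coefficient of the result is a polynomial of degree at most $k$ in the $r_a$, with one distinct monomial for every independent run. The Schwartz–Zippel lemma finishes the proof. ∎

From now on, $c$ is any base for which detection is possible, for instance $c=2$. We call the detection algorithm only with the original input matrix.

## 3 Extensor-thinning

### 3.1 Lists and Tests

A *list* $\mu$ is a finite sequence of *items*. Each item $x$ has a positive integer weight $w(x)$ and a code $\xi(x)$ in a vector space of dimension at most $D$. A *test* is a function of the form
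$$f(x)=\sum_i c_i\,[\varphi_i(\xi(x))\ne0],$$
where the sum is finite, the $c_i$ are nonnegative reals, and the $\varphi_i$ are linear maps. We write
$$\langle\mu,f\rangle=\sum_{x\in\mu}w(x)f(x).$$

The example to keep in mind is a list of partial solutions, with $f(x)$ the total weight of the ways to complete $x$. By (W2), this function is a test. We cannot evaluate it, so we will shorten the list in a way that is good for every test.

### 3.2 Peeling Bases

**Algorithm T** (*Thin a list.*) *Given a list $\mu$ and a positive integer $\lambda$, this algorithm returns a reweighted sublist $\hat\mu$.*

- **T1** (Sort.) Discard the items with code $0$. Sort the others by nonincreasing weight.
- **T2** (Peel.) For $j=1,2,\dots$, until no item remains, scan the remaining items in order. Move an item to $B_j$ if its code is outside the span of the codes already in $B_j$.
- **T3** (Group.) Number the items consecutively, first those of $B_1$, then those of $B_2$, and so on. Each of the first $\lambda D$ items forms its own group. For each $i\ge0$, split the items numbered in $(2^i\lambda D,\,2^{i+1}\lambda D]$ into at most $\lambda D$ groups of size at most $2^i$.
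- **T4** (Draw.) From each group $G$, independently keep one uniformly random item, and multiply its weight by $|G|$.

**Lemma 5.** *On a list of $N\geq1$ items, Algorithm T takes time polynomial in $D$ and the size of its input, and returns at most $\lambda D(1+\lceil\log N\rceil)$ items. For every test $f$,*
$$\mathbf E\langle\hat\mu,f\rangle=\langle\mu,f\rangle\qquad\text{and}\qquad\operatorname{Var}\langle\hat\mu,f\rangle\le\langle\mu,f\rangle^2/\lambda .$$

*Proof.* The time and size bounds are immediate. So is the expectation, since items with code $0$ contribute to no test.

Let $x\in B_j$, and let $\varphi$ be a linear map with $\varphi(\xi(x))\ne0$. In each round $i<j$, the item $x$ was rejected. Its code is therefore a combination of the codes of items of $B_i$ that weigh at least $w(x)$, and $\varphi$ is nonzero on one of these codes. Together with $x$, we have found $j$ items of weight at least $w(x)$ on which $\varphi$ is nonzero. Thus, for every $\varphi$,
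$$j\,w(x)\,[\varphi(\xi(x))\neq0]\le\sum_{y\in\mu}w(y)\,[\varphi(\xi(y))\ne0].$$
Taking nonnegative combinations gives $j\,w(x)f(x)\le\langle\mu,f\rangle$.

Now suppose that $x$ lies in a group $G$ with $|G|>1$, formed for the index $i$. Its number exceeds $2^i\lambda D$, and each peeled set has at most $D$ items. Hence $j>2^i\lambda\ge|G|\lambda$, and
$$|G|\,w(x)f(x)\le\langle\mu,f\rangle/\lambda. \tag{1}$$
Singleton groups contribute no variance. The other groups are independent, so
$$\operatorname{Var}\langle\hat\mu,f\rangle\le\sum_{|G|>1}\ \sum_{x\in G}|G|\,\bigl(w(x)f(x)\bigr)^2\le\frac{\langle\mu,f\rangle}{\lambda}\sum_{x\in\mu}w(x)f(x).\qquad∎$$

**Lemma 6.** *Suppose that a quantity $\Phi$ is updated in at most $\lambda$ rounds. Suppose also that in each round, given the earlier rounds, it has the form*
$$\Phi=\Phi_0+\sum_j\langle\mu_j,f_j\rangle \tag{2}$$
*with $\Phi_0\ge0$ and tests $f_j$, and that the round thins the lists $\mu_j$ independently with parameter $\lambda$. Then the final value of $\Phi$ is a $3$-estimator of the initial value.*

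*Proof.* A round preserves the conditional mean, and its conditional variance is at most $\sum_j\langle\mu_j,f_j\rangle^2/\lambda\le\Phi^2/\lambda$. Apply (E1) and $(1+1/\lambda)^\lambda\le3$. ∎

### 3.3 Shallow Programs

Thinning a list of words of length $k/2$ would require linear algebra in dimension nearly $2^k$, which we cannot afford. We therefore thin only words of length at most $b$. Their codes lie in spaces of dimension at most
$$K=\sum_{p\le b}\binom kp\le(k+1)^b .$$

**Algorithm S** (*Shorten a program.*) *Given an elementary program $P$ and an integer $b$, this algorithm returns a program $P'$ of depth $\lceil k/b\rceil$. It performs the following steps for each $i\in\{1,\dots,k-1\}$ not divisible by $b$, in increasing order.*

- **S1** (Merge.) Remove the layer originally called $U_i$. Replace each pair of consecutive arcs through it by one arc, with the concatenated word and the product of the weights.
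- **S2** (Thin.) For each pair of vertices $u,v$, apply Algorithm T with $\lambda=k$ to the list $\mu_{uv}$ of new arcs from $u$ to $v$.

**Lemma 7.** *Algorithm S takes time $\operatorname{poly}(K,n)$. Its output has at most $K\operatorname{poly}(n)$ arcs, with weights of $\operatorname{poly}(n)$ bits, and $Z(P')$ is a $3$-estimator of $Z(P)$.*

*Proof.* Step S1 does not change the value. After it, every run uses exactly one new arc, so the value is $\sum_{u,v}\langle\mu_{uv},f_{uv}\rangle$, where
$$f_{uv}(x)=\sum_{R,S}w(R)\,w(S)\,[\xi(R)\wedge\xi(x)\wedge\xi(S)\ne0].$$
Here $R$ ranges over the walks from $s$ to $u$, and $S$ over the walks from $v$ to $s'$. Each $f_{uv}$ is a test by (W2), so Lemma 6 applies.

Different arcs stand for different walks of $P$, so no list has more than $n^{O(k)}$ items. By Lemma 5, a thinned list has at most $K\operatorname{poly}(n)$ items, and the next merge increases this by a polynomial factor. Every weight is a product of at most $k$ original weights and at most $k$ group sizes. The stated bounds follow. ∎

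### 3.4 Random Arc-Weights

For the next two subsections, fix a program of depth $t$ with at most $M\ge2$ arcs and weights below $2^B$.

A *prefix* is a walk $R$ that starts at $s$. A *completion* of $R$ is a walk $S$ such that $RS$ is a run with an independent word. Let $Z(R)$ be the sum of $w(S)$ over all completions. If $R$ is a run, then $Z(R)\in\{0,1\}$. Otherwise,
$$Z(R)=\sum_a w(a)\,Z(Ra), \tag{3}$$
where $a$ ranges over the arcs that leave the end of $R$.

We estimate $Z(R)$ roughly by finding the heaviest completion after a random perturbation of the weights. Let $L=\lceil\log 2M\rceil$, let $\theta$ be the power of two in $[20t,40t)$, and put
$$\Gamma=20\,(2\theta L)^t .$$
A number $A$ is *valid* for $R$ if $Z(R)\le A\le\Gamma Z(R)$.

**Algorithm R** (*Rough estimate.*) *Given a prefix $R$, this algorithm returns a number that is likely to be valid for $R$.*

- **R1** (Perturb.) For every arc $a$, independently draw $\rho(a)\in\{1,2,4,\dots,2^L\}$ such that $\Pr(\rho(a)\ge2^i)=2^{-i}$ for $0\le i\le L$. Set $h(a)=\lfloor\log(w(a)\rho(a))\rfloor$.
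- **R2** (Detect.) For each $d\in\{0,\dots,t(B+L)\}$, decide whether $R$ has a completion $S$ with $\sum_{a\in S}h(a)=d$.
- **R3** (Return.) If there is no such $d$, return $0$. Otherwise return $2^{d+t}\theta^t$ for the largest such $d$.

**Lemma 8.** *Algorithm R runs in time $c^k\operatorname{poly}(M,B,n)$ and returns a valid number with probability at least $17/20$.*

*Proof.* Each question in R2 is a detection problem. In the layers covered by $R$, keep only the arcs of $R$. Replace every later vertex $u$ by copies $(u,j)$ for $0\le j\le d$, and identify the end of $R$ with its copy for $j=0$. An arc $a$ from $u$ to $v$ becomes an arc from $(u,j)$ to $(v,j+h(a))$ for each feasible $j$. In the last layer, keep only $(s',d)$. This program has size $\operatorname{poly}(M,B,n)$. We repeat each detection often enough that all answers are correct with probability at least $19/20$.

If $Z(R)=0$, correct answers lead to the valid output $0$. So assume $Z(R)>0$. Write $\rho(S)=\prod_{a\in S}\rho(a)$, and let $Y$ be the maximum of $w(S)\rho(S)$ over all completions. We claim that, with probability at least $18/20$,
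$$Z(R)/\theta^t\le Y\le20L^tZ(R). \tag{4}$$
This suffices, because the largest $d$ satisfies $2^d\le Y\le2^{d+t}$.

For the upper bound, note that $\mathbf E\rho(a)=L/2+1\le L$. Bounding the maximum by the sum gives $\mathbf EY\le L^tZ(R)$. By Markov's inequality, the upper bound fails with probability at most $1/20$.

For the lower bound, consider a prefix $Q$ that is not a run and has $Z(Q)>0$. For each arc $a$ leaving its end, put $y_a=w(a)Z(Qa)$, and call $a$ *good* if $\rho(a)y_a\ge Z(Q)/\theta$. If some $y_a$ is at least $Z(Q)/\theta$, that arc is always good.

Otherwise, consider the arcs with $y_a\ge Z(Q)/(2M)$. By (3), their values $y_a$ sum to at least $Z(Q)/2$. Such an arc is good if $\rho(a)$ reaches the threshold $\tau=Z(Q)/(\theta y_a)$, which lies in $(1,2^L]$. This has probability
$$2^{-\lceil\log\tau\rceil}\ge\frac1{2\tau}=\frac{\theta y_a}{2Z(Q)}.$$
These events are independent, and their probabilities sum to at least $\theta/4\ge5t$. So the probability that no arc is good is at most $\exp(-5t)\le1/(20t)$.

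Now start at $R$ and repeatedly follow a good arc. Each step looks at arcs in a new layer, whose perturbations are independent of the earlier steps. With probability at least $19/20$, we reach $s'$. After $i$ steps, the appended walk $S$ satisfies $w(S)\rho(S)Z(RS)\ge Z(R)/\theta^i$. At the end we have $Z(RS)=1$, which proves the lower bound in (4). ∎

The median of an odd number $O(\log(2/\delta))$ of repetitions is valid with probability at least $1-\delta$.

### 3.5 Resampling

The rough estimates now guide a population of prefixes through the program. Let $N$ be the power of two in $[t\Gamma,2t\Gamma)$.

**Algorithm E** (*Estimate the value.*) *Given a program of depth $t$ and a number $\delta\in(0,1)$, this algorithm returns an estimate of its value.*

- **E1** (Initialize.) The population consists of the empty prefix, with mass $1$.
- **E2** (Extend.) Replace each member $R$ of mass $\nu$ by the prefixes $Ra$, with masses $\nu\,w(a)$.
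- **E3** (Assess.) For each member, compute a rough estimate $A$ with error probability at most $\delta/(tNM)$. Let $T$ be the sum of $\nu A$ over all members. If $T=0$, return $0$.
- **E4** (Resample.) Draw $N$ members independently, each with probability $\nu A/T$. They form the new population, and a drawn member with estimate $A$ receives mass $T/(NA)$.
- **E5** (Done?) If the members have fewer than $t$ arcs, go to E2. Otherwise return the total mass of the members whose words are independent.

**Lemma 9.** *Algorithm E runs in time*
$$(t\log2M)^{O(t)}\,c^k\operatorname{poly}(M,B,n)\log(2/\delta).$$
*Except with probability $\delta$, its output equals a $3$-estimator of the value of the program.*

*Proof.* There are at most $tNM$ rough estimates, and $N\le(t\log2M)^{O(t)}$. All divisions in the masses are by powers of two, and the masses have polynomial bit length. This gives the running time.

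Consider the ideal process in which every invalid estimate is replaced by the true value $Z(R)$. It agrees with the algorithm except with probability $\delta$. In the ideal process, let $\Phi$ be the sum of $\nu Z(R)$ over the population. Initially $\Phi$ is the value of the program, and at the end it is the output. By (3), extension does not change $\Phi$.

Condition on everything before a resampling step. Validity gives $\Phi\le T\le\Gamma\Phi$. In particular, stopping at $T=0$ correctly returns $\Phi=0$. Otherwise, the new value $\Phi'$ is the average of $N$ independent copies of $X=TZ(R)/A$, where $R$ is a drawn member and $A$ is its estimate.

Members with $A=0$ have $Z(R)=0$, so $\mathbf EX=\Phi$. Also $0\le X\le T$, so $\mathbf EX^2\le T\Phi\le\Gamma\Phi^2$. Therefore
$$\mathbf E\Phi'=\Phi\qquad\text{and}\qquad\mathbf E\Phi'^2\le(1+\Gamma/N)\Phi^2\le(1+1/t)\Phi^2.$$
There are at most $t$ resampling steps, and fact (E1) of Section 1.2 completes the proof. ∎

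### 3.6 Counting Independent Paths

**Algorithm C** (*Count.*) *Given an elementary program $P$ and $\varepsilon\in(0,1)$, this algorithm approximates $Z(P)$.*

- **C1** (Set up.) Reduce the matrix to $k$ rows. Set $b=\lceil\sqrt k\rceil$ and $J=\lceil2000/\varepsilon^2\rceil$.
- **C2** (Run trials.) Independently $J$ times, apply Algorithm S to $P$, and then apply Algorithm E to the result with $\delta=0.004/J$.
- **C3** (Average.) Return the mean of the $J$ outputs.

*Proof of Theorem 1.* By Lemmas 7 and 9, the ideal version of each trial is a $9$-estimator of $Z(P)$. The reduction of the matrix fails with probability at most $0.001$. Some trial differs from its ideal version with probability at most $0.004$. The ideal average has relative error above $\varepsilon$ with probability at most $0.004$. The total is below $1\%$.

For the running time, we have $K=2^{O(\sqrt k\log k)}$. The shortened programs have depth $t\le\lceil\sqrt k\rceil$, at most $M=K\operatorname{poly}(n)$ arcs, and $B=\operatorname{poly}(n)$. The remaining factor in Lemma 9 is
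$$(t\log2M)^{O(t)}\le(k\log n)^{O(\sqrt k)}.$$
The exponential series gives $(\ln n)^j\le j!\,n$ for every $j$. Taking $j=O(\sqrt k)$ bounds this factor by $2^{O(\sqrt k\log k)}\,n$. So one trial takes time $c^k\,2^{O(\sqrt k\log k)}\operatorname{poly}(n)\log(2/\varepsilon)$. Lemma 4 allows $c=2$. ∎

## 4 Connection to Previous Work

### 4.1 Representative Families

The first set $B_1$ in Algorithm T is the classical maximum-weight representative family of Lovász, Marx, and Fomin *et al.* [Lov77, Mar09, FLPS16]. It preserves the existence of a completion, and the later sets account for multiplicity.

Thinning also gives a version of the representative weight functions of [LSZ21] for linear matroids. Take a list of $N$ words of length $p$, and let $\lambda=\lceil3\varepsilon^{-2}\ln(200n^k)\rceil$. By (1), every nonsingleton group contributes at most $\langle\mu,f\rangle/\lambda$ to a test. A Chernoff bound and a union bound then give the following. With probability $99\%$, for all words $y$ of length $k-p$ simultaneously, the total weight of the items $x$ with $xy$ independent is preserved within a factor $1\pm\varepsilon$. The thinned list has $O\bigl(\binom kp\varepsilon^{-2}k\log n\log 2N\bigr)$ items.

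### 4.2 Sparsification

Peeling bases and sampling the later ones more sparsely is an established technique for cut sparsifiers [FHHP11]. Khanna, Putterman, and Sudan [KPS24] sparsify linear codes, and Quanrud [Qua24] sparsifies quotients of matroids. Lemma 5 is a second-moment version of such results, and a bound like the one in Section 4.1 also follows by applying [Qua24] to the extensors. What we add is the application to extensor-coded partial solutions, and the use of short stretches to avoid linear algebra in dimension $2^k$.

### 4.3 From Detection to Counting

Estimating a sum by a randomly perturbed maximum appears in work of Barvinok and Samorodnitsky [BS07] and of Hazan and Jaakkola [HJ12]. Refining rough counts along a tree of partial solutions goes back to Sinclair and Jerrum [SJ89]. Lemma 9 is a weighted relative of the theorem of [DLM22], with the same polylogarithmic overhead per choice. Applied to the original program, it would again give $k^{O(k)}$. The improvement comes from first reducing the number of choices to $\sqrt k$.

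## A Generalization to Circuits

A *homogeneous monotone circuit* is built from variables $\zeta_i$, binary products, and linear combinations with positive integer coefficients whose summands have equal degree. Write $Z(C)$ for the sum of coefficients in Theorem 2.

Substituting sums into sums gives a normal form of polynomial size. A gate of degree $1$ is a combination of variables. A gate of larger degree is
$$g=\sum w(g,g',g'')\,g'g'',$$
summed over its *rules* $(g,g',g'')$, where $\deg g'\le\deg g''$ and $\deg g'+\deg g''=\deg g$.

### A.1 Depth Reduction

The next lemma is the usual depth reduction [VSBR83, AV08]. We include a proof to show that it preserves monotonicity. It plays the role of the tree separators in [FLPS16, PSZX26].

**Lemma 10.** *Let $\ell=\lceil k/b\rceil$. In time $n^{O(\ell)}$, we can write $C$ as a positive combination of $n^{O(\ell)}$ products. Each product has at most $4\ell$ factors. Each factor has degree between $1$ and $b$ and is given by a homogeneous monotone circuit of size $\operatorname{poly}(n)$.*

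*Proof.* The *level* of a gate $g$ is $\lceil\deg g/b\rceil$. For $g$ of level at least $2$, call a rule $(g,g',g'')$ *minor* if $g''$ has the same level as $g$, and *major* otherwise.

For gates $g,h$ of the same level, define $[g:h]$ as follows. Let $[g:g]=1$, and let $[g:h]=0$ if $g\neq h$ and $\deg g\le\deg h$. Otherwise, let
$$[g:h]=\sum_{(g,g',g'')\text{ minor}}w(g,g',g'')\,g'\,[g'':h].$$
This polynomial has degree $\deg g-\deg h<b$, unless it is zero, and the recursion gives a monotone circuit for it. Induction on the degree shows
$$g=\sum_{h}\ \sum_{(h,h',h'')\text{ major}}w(h,h',h'')\,[g:h]\,h'h'',$$
where $h$ ranges over the gates of the same level as $g$. Starting from the output, expand gates by this identity until all remaining gates have level $1$. Drop zero terms and factors equal to $1$.

A gate of level $\ell\ge2$ causes at most $2\ell-3$ expansions in each term. Indeed, the levels $\ell',\ell''$ of $h',h''$ are less than $\ell$ and satisfy $\ell'+\ell''\le\ell+1$. If both are at least $2$, induction gives at most $1+(2\ell'-3)+(2\ell''-3)\le2\ell-3$ expansions. If exactly one is, it gives at most $1+2(\ell-1)-3$. If neither is, there is one expansion.

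Each expansion has $\operatorname{poly}(n)$ choices and increases the number of factors by at most two. The bounds follow. ∎

### A.2 Proof of Theorem 2

**Lemma 11.** *For a product $Q_1\cdots Q_t$ from Lemma 10, we can construct in time $\operatorname{poly}(K,n)$ a program of depth $t$ whose value is a $3$-estimator of $Z(Q_1\cdots Q_t)$. It has $K\operatorname{poly}(n)$ arcs, with weights of $\operatorname{poly}(n)$ bits.*

*Proof.* Put the circuits of the factors in normal form. Split the positions $1,\dots,k$ into consecutive intervals $I_1,\dots,I_t$ with $|I_j|=\deg Q_j$. Process the subintervals $I$ of these intervals in order of increasing length. For $I\subseteq I_j$, form a list $\mu(g,I)$ for each gate $g$ of degree $|I|$ in the circuit of $Q_j$.

If $|I|=1$, the list consists of the variables in $g$, weighted by their coefficients. Otherwise, for each rule $(g,g',g'')$, split $I$ into its first $\deg g'$ positions $I'$ and the rest $I''$. Include every concatenation of an item of $\mu(g',I')$ with an item of $\mu(g'',I'')$, weighted by the product of their weights and the coefficient of the rule. Thin all lists of $I$ with $\lambda=k^2$ before continuing.

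The final program has one vertex per layer. Its arcs in layer $j$ are the items of the list for the output gate of $Q_j$ and the interval $I_j$.

At any moment, let $\Phi$ be the value that this program would have if no further thinning took place. Initially $\Phi=Z(Q_1\cdots Q_t)$. Just before thinning the lists of $I$, expand the definitions of all lists not yet formed. Each run becomes a concatenation of letters and existing items on pairwise disjoint intervals. It therefore uses at most one item from the lists of $I$.

With the other pieces fixed, independence of the run is a test of that item, by (W2). The runs that use no such item contribute a nonnegative constant. So $\Phi$ has the form (2). There are at most $k^2$ intervals, and Lemma 6 applies.

The items of a list stand for distinct parse trees, of which there are $n^{O(k)}$. The bounds on list lengths, weights, and time now follow as in Lemma 7. ∎

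*Proof of Theorem 2.* Let $b=\lceil\gamma k\rceil$ for a constant $\gamma\in(0,1/2)$. Then $K\le2^{H(\gamma)k}\operatorname{poly}(k)$, where $H$ is the binary entropy. Lemma 10 gives $n^{O(1/\gamma)}$ products, each with $t=O(1/\gamma)$ factors.

Apply Lemma 11 and Algorithm E independently to every product, and combine the results with the coefficients from Lemma 10. Since $Z$ is linear in the polynomial, facts (E1) and (E2) show that the ideal result is a $9$-estimator of $Z(C)$. Average $J$ trials as in Algorithm C, with $\delta$ further divided by the number of products.

One trial takes time $2^kK^{O(1)}n^{O(1/\gamma)}\log(2/\varepsilon)$, where the exponent of $K$ is an absolute constant. For sufficiently small $\gamma$, the factor $2^kK^{O(1)}$ is at most $(2+\eta)^k\operatorname{poly}(k)$. ∎

## B Proof of Theorem 3

### B.1 Connected Subgraphs

The three quantities are instances of one sum. Let $G=(V,E)$, and let $\alpha_v$ and $\beta_{uv}$ be tables of nonnegative rationals. Define
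$$Z_\ell=\sum_{(X,A)}\ \prod_{v\in V}\alpha_v([v\in X])\prod_{uv\in E}\beta_{uv}([u\in X],[v\in X],[uv\in A]),$$
where $(X,A)$ ranges over the connected subgraphs of $G$ with $\ell\geq1$ vertices. Entries not specified below are $1$.

For connected induced subgraphs, set $\beta_{uv}(1,1,0)=0$. For connected vertex covers, also set $\beta_{uv}(0,0,0)=0$.

For reliability, $(X,A)$ describes the surviving component that contains the terminals. Set $\alpha_v(0)=0$ for each terminal $v$. If $uv$ survives with probability $p$, set $\beta_{uv}(1,1,1)=p$, and set $\beta_{uv}(1,1,0)$, $\beta_{uv}(1,0,0)$, and $\beta_{uv}(0,1,0)$ to $1-p$. Then sum over $\ell$.

Clearing denominators, we may assume that all entries are integers. We split the sum according to the least vertex $r$ of $X$, so we require $r\in X$ and set $\alpha_v(1)=0$ for $v<r$. By fact (E2), it suffices to find a $3$-estimator for fixed $r$ and $\ell$.

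### B.2 Tree Decompositions

Add $r$ to every bag. Convert the decomposition into a nice one of polynomial size, in which each edge is introduced exactly once and the leaves and the root have the bag $\{r\}$ [CFK+15, Chapter 7].

For partitions $\pi,\sigma$ of a set $S$, let $\pi\vee\sigma$ be their finest common coarsening, and let $\mathbf 1$ be the partition with one block. We write $\pi+v$ for adding $v$ as a singleton block and $\pi-v$ for deleting $v$.

The standard dynamic program has a list $\mu(\tau,S,j)$ for each node $\tau$, each subset $S\ni r$ of its bag, and each integer $j$. An item stands for a subgraph of the part of $G$ introduced at or below $\tau$. This subgraph meets the bag in $S$, contains $j$ forgotten vertices, and has no component disjoint from $S$. The item records the partition $\pi$ of $S$ given by the components. Its weight accounts for the forgotten vertices and the introduced edges. Items of weight zero are omitted.

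- **Leaf nodes.** There is one item of weight $1$, with $S=\{r\}$ and $j=0$.
- **Introducing a vertex $v$.** Each item $\pi$ is passed on unchanged, and also as $\pi+v$ to the list for $S\cup\{v\}$.
- **Introducing an edge $uv$.** Each item is passed on with the factor $\beta_{uv}([u\in S],[v\in S],0)$. If $u,v\in S$, it is also passed on with the blocks of $u$ and $v$ merged and with the factor $\beta_{uv}(1,1,1)$.
- **Forgetting a vertex $v$.** If $v\notin S$, the item is passed on with the factor $\alpha_v(0)$. If $v\in S$ and $\{v\}$ is not a block, it is passed on as $\pi-v$, with the factor $\alpha_v(1)$ and with $j$ increased by one. Otherwise it is dropped.
- **Join nodes.** Items $\pi,\pi'$ of the two children with the same $S$ give the item $\pi\vee\pi'$. Weights are multiplied and the values of $j$ are added.

The desired sum is $\alpha_r(1)$ times the total weight of the root list for $S=\{r\}$ and $j=\ell-1$.

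### B.3 Extensors of Partitions

We code partitions by the graphic matroid, as in [BCKN15, FLPS16]. Work over $F=\mathrm{GF}(2)$. Let $V_\pi\subseteq F^S$ be spanned by the vectors $\mathbf e_u-\mathbf e_v$ with $u,v$ in a common block of $\pi$. Let $\xi(\pi)\in\Lambda(F^S)$ be the wedge product of a basis of $V_\pi$, where the empty product is $1$.

Call a nonnegative combination of the functions $\pi\mapsto[\pi\vee\sigma=\mathbf 1]$ a *connectivity function*.

**Lemma 12.** *Every connectivity function is a test.*

*Proof.* Fix $\sigma$ and a basis $y_1,\dots,y_d$ of $V_\sigma$. For $J\subseteq\{1,\dots,d\}$, let $y_J$ be the wedge product of the corresponding basis vectors. Define a linear map $\varphi$ by sending $x$ to the tuple, indexed by $J$, of the degree-$(|S|-1)$ parts of $x\wedge y_J$.

By (W1), we have $\varphi(\xi(\pi))\ne0$ exactly if a basis of $V_\pi$ can be extended by some of the $y_i$ to $|S|-1$ independent vectors. The space $V_\pi+V_\sigma=V_{\pi\vee\sigma}$ has dimension $|S|$ minus the number of blocks of $\pi\vee\sigma$. So such an extension exists exactly if $\pi\vee\sigma=\mathbf 1$. ∎

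**Lemma 13.** *Fix a node $\tau$, and fix the lists at the siblings of $\tau$ and of its ancestors. Compute the lists above $\tau$ by the rules of Section B.2. Then the output is $\sum_{S,j}\langle\mu(\tau,S,j),f_{S,j}\rangle$, where the $f_{S,j}$ are connectivity functions that do not depend on the lists at $\tau$.*

*Proof.* This holds at the root. We descend toward $\tau$ and check that each rule pulls connectivity functions back to connectivity functions. Nonnegative factors, sums, and shifts of $j$ preserve the class.

Edge and join nodes replace $\pi$ by $\pi\vee\pi'$ for a fixed $\pi'$, and
$$[(\pi\vee\pi')\vee\sigma=\mathbf 1]=[\pi\vee(\pi'\vee\sigma)=\mathbf 1].$$
For introducing $v$, we use
$$[(\pi+v)\vee\sigma=\mathbf 1]=[\{v\}\notin\sigma]\cdot[\pi\vee(\sigma-v)=\mathbf 1],$$
which holds because the ground set also contains $r\ne v$. For forgetting $v$, the same identity with the roles exchanged gives
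$$[\{v\}\notin\pi]\cdot[(\pi-v)\vee\sigma=\mathbf 1]=[\pi\vee(\sigma+v)=\mathbf 1].\qquad∎$$

*Proof of Theorem 3.* Run the dynamic program from the leaves upward. After each node, thin all of its lists, with $\lambda$ equal to the number of nodes. Let $\Phi$ be the output that would result if no further thinning took place. By Lemmas 12 and 13, it has the form (2) in every round. By Lemma 6, the final output is a $3$-estimator of the desired sum.

The items of a list stand for distinct subgraphs, so a list has at most $2^{|V|+|E|}$ of them. The codes have dimension at most $2^{k+2}$. Hence every thinned list has at most $2^k\operatorname{poly}(n)$ items, and every list has at most $4^k\operatorname{poly}(n)$ items before thinning. Each weight is a product of polynomially many input entries and group sizes, so it has polynomial bit length.

One trial therefore takes time $2^{O(k)}\operatorname{poly}(n)$. Averaging $O(\varepsilon^{-2})$ trials, as in fact (E3), proves the theorem. ∎
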